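\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\usepackage[headings]{fullpage}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cf}{\mathbb{C}_p^\flat}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{\operatorname{dg}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Vb}{\overline{V}^{ss}}
\newcommand{\matr}[4]{\begin{pmatrix}#1 & #2 \\ #3 & #4\end{pmatrix}}
\newcommand{\smatr}[4]{\left(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

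\title[Radii of local constancy]{The radii of local constancy for the reduction of
$2$-dimensional crystalline representations of $\text{Gal}(\overline\Q_p/\Q_p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$ we give explicit radii of local constancy, in the weight
$k$ and in $a_p$, for the reductions modulo prime powers of the crystalline
representations $V_{k,a_p}$. When $k>(p+1)v(a_p)+2$, the exponent needed in
the weight is $\log_pk+\log_p(v(a_p)+1)+O(1)$. For the reduction modulo $p$
we also give an exponent that depends only on the $p$-adic position of $k$.
It is logarithmic in the slope for most weights, and it yields a bound
uniform in $k$ with main term $\frac{p-1}{p+1}v(a_p)$. For $p\geq5$,
examples show that the first bounds are optimal up to an additive constant,
and the others up to a multiple of the logarithm of the slope.
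\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and notation}

Let $k\geq2$, let $a_p\in\overline\Q_p$ have valuation $s>0$ (the slope), and
let $V_{k,a_p}$ be the crystalline representation with Hodge-Tate weights
$0,k-1$ and trace of Frobenius $a_p$. Its semi-simplified reduction
$\Vb_{k,a_p}$ is a locally constant function of $a_p$ and, in most cases, of
$k$. The aim of this article is to find the radii of constancy.

Three kinds of results are available. Berger \cite{Ber12} proved constancy
for $v(a_p'-a_p)>2s+\alpha(k-1)$, where
$\alpha(h)=\sum_{i\geq0}\lfloor h/(p^i(p-1))\rfloor$. He also proved local
constancy in the weight, with no explicit radius, when
$k>3s+\alpha(k-1)+1$. Torti \cite{Tor} extended both results to lattices
modulo prime powers, and the neighbourhood of $a_p=0$ is treated in
\cite{BLZ,BL,Ars}.

Next, Rozensztajn \cite{Roz} obtained radii from her algorithm. If it
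succeeds with denominators of valuation at most $\delta$, the reduction is
constant for $v(a_p'-a_p)>\delta$. It is also constant for $k'>k$ congruent
to $k$ modulo $(p-1)p^{1+\lfloor\delta\rfloor+\lfloor\log_pc\rfloor}$,
provided that $c=\lfloor s+\delta\rfloor+1$ is at most $(k-2)/(p+1)$. The
number $\delta$ is known only once the computation has been run.

Finally, there are a priori radii in the weight for small slopes.
Bhattacharya \cite{Bha} showed that $v(k'-k)\geq2s$ suffices when
$2s+2<k\leq p+1$; see \cite{GK,BGV} for further cases with $s<p-1$. She asked
whether Berger's condition on $k$ can be weakened, and whether the radius can
be chosen independently of $k$.

Our radii involve no computation and no bound on the slope in terms of $p$.
Put
\begin{gather*}
\sigma(k)=\min\Bigl(s,\frac{k-1}{p+1}\Bigr),\qquad
\Delta(k)=v(a_p^2-p^{k-2})-s-\sigma(k),\qquad L=\lceil\log_p(s+1)\rceil,\\
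\ell=\lfloor\log_p(k-1)\rfloor\ \text{ if } s\leq\frac{k-1}{p+1},\qquad
\ell=v(k-1)\ \text{ otherwise.}
\end{gather*}
The numbers $\Delta$ and $L$ are used only when $a_p\neq0$. For $k>2s+2$ we
simply have $\Delta(k)=\max(0,s-\frac{k-1}{p+1})$. We write $V\sim_nV'$ if
every stable lattice of $V$ is isomorphic modulo $p^n\mathfrak m$ to a stable
lattice of $V'$, where $\mathfrak m$ is the maximal ideal of the ring of
coefficients. For $n=0$ this implies that the semi-simplified reductions
agree. In the three theorems, $k'$ denotes an integer larger than $k$ and
congruent to $k$ modulo $p-1$.

\begin{theoA}
Let $p$ be any prime and $n\geq0$ an integer.
\begin{enumerate}
\item If $v(a_p'-a_p)>n+\sigma(k)+\ell+4$, then $V_{k,a_p}\sim_nV_{k,a_p'}$.
\item Suppose that $a_p^2\neq p^{k-2}$ and $k>s+\sigma(k)+\ell+n+5$. If
$$v(k'-k)>n+\Delta(k)+\ell+L+8,$$
then $V_{k,a_p}\sim_nV_{k',a_p}$.
\end{enumerate}
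\end{theoA}

In particular, in the range of slopes allowed in \cite{Roz}, the period in
the weight is $O_p(k(s+1))$. For $n=0$, part (2) applies to slopes up to
$\frac{p}{p+1}k-O(\log k)$, whereas Berger's condition forces $s<k/3$. Local
constancy is known to fail at some of the excluded points $a_p^2=p^{k-2}$
\cite{Gha,CGY}.

The next result removes the dependence on the size of $k$. Put
$$\mu(k,a_p)=\max_{k_0\geq2,\ k_0\equiv k\bmod p-1}\
\min\bigl(v(k-k_0),\Delta(k_0)\bigr).$$

\begin{theoB}
There is an absolute constant $C$ with the following property. Let $k>2s+2$,
and if $p\leq3$ assume that $k>60$. If $v(k'-k)>\mu(k,a_p)+CL$, then
$\Vb_{k',a_p}\simeq\Vb_{k,a_p}$.
\end{theoB}

As $\Delta(k_0)=0$ for $k_0>(p+1)s+2$, this exponent is $O(L)$ for most $k$.
Let $\xi(a_p)=v(a_p^2/p^{2s}-1)$ if $2s\in\Z$, and $\xi(a_p)=0$ otherwise.
The definition of $\Delta$ gives, for all $k$,
\begin{equation}\label{uniform}
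\mu(k,a_p)\leq\frac{p-1}{p+1}\,s+\xi(a_p).
\end{equation}
So the radius can be chosen independently of $k$ whenever $a_p^2$ is not a
power of $p$. This answers the two questions of \cite{Bha} for such $a_p$.

\begin{theoC}
Let $p\geq5$, and let $a\geq1$ and $s\geq1$ be integers.
\begin{enumerate}
\item Let $s=p^a+1$ and $k=2s+2+(p-1)p^b$ with $b>a$. There exist $a_p$ of
slope $s$, $a_p'$ with $v(a_p'-a_p)=\sigma(k)+\ell$, and $k'$ with
$v(k'-k)=\Delta(k)+\ell+L-1$, such that $\Vb_{k,a_p}$ is isomorphic neither
to $\Vb_{k,a_p'}$ nor to $\Vb_{k',a_p}$.
\item Let $k=(p+1)p^a+4$ and $p^a+2\leq s\leq k/2-2a-4$. There exist $a_p$ of
slope $s$ with $\xi(a_p)\leq L$, and $k'$ with
$v(k'-k)>\Delta(k)+\ell+L-2$, such that $\Vb_{k',a_p}\not\simeq\Vb_{k,a_p}$.
\item There is a constant $C_p$, depending only on $p$, with the following
property. Let $k_0$ be even, $k_0\not\equiv0,2\bmod p$, with
$|k_0-2s|\geq C_pL$ and $\Delta(k_0)\geq C_pL$. Then, for some $a_p$ of slope
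$s$, the reduction $\Vb_{k,a_p}$ is not constant on the set of $k>2s+2$ with
$k\equiv k_0\bmod p-1$ and $v(k-k_0)\geq\Delta(k_0)-C_pL$.
\end{enumerate}
\end{theoC}

By (1) and (2), the exponents of Theorem A cannot be lowered by more than a
constant. For the weight this holds on both sides of Gouv\^ea's threshold
$s=(k-1)/(p+1)$ \cite{Gou}. By (2), the coefficient $\frac{p-1}{p+1}$ in the
uniform bound is optimal. By (3), the terms of $\mu$ attached to the stated
weights $k_0$ are needed up to $O_p(L)$. We do not determine the best
constants, we prove no lower bounds for $p\leq3$, and we do not claim that
the bounds are attained at every $a_p$. Because of the constants, the radii
of \cite{Roz,Bha} can be better than ours for very small slopes.

Our method is to view the periods of $V_{k,a_p}$ as functions on the
Fargues-Fontaine curve, whose Gauss valuations are concave in the radius.
Section \ref{rings} reduces a congruence to estimates on two circles. Theorem
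A is proved in Sections \ref{trace} and \ref{weight}, Theorem B in Section
\ref{large}, and Theorem C in Section \ref{examples}.

From \cite{Ber12} we take the ideas of perturbing the Frobenius of
$D_{\mathrm{cris}}$ and of moving the weight with one eigenvalue fixed. The
cocycle of Section \ref{weight} is a variant of those of Colmez \cite{Col},
and the use of the Kummer tower in Section \ref{examples} is in the spirit of
\cite{BL}. The shape of $\mu$ is suggested by the zeros of the ghost series
of Bergdall and Pollack \cite{BP}. By \cite{LTXZ}, that series gives the
slopes that occur for a very generic reducible reduction when $p\geq11$.

\subsection{Notation}

The valuation $v$ satisfies $v(p)=1$, and $\log_p$ is the real logarithm in
base $p$. Coefficients lie in a finite extension $E$ of $\Q_p$ with ring of
integers $\OO$. The cyclotomic character of $G_{\Q_p}$ is $\chi$, and its
kernel is $H_{\Q_p}$. We put $h=k-1$, $\rho=1/(p-1)$ and
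$(x)_m=x(x-1)\cdots(x-m+1)$.

For $i\geq0$, let $\dg(i)$ be $\rho$ times the sum of the digits of $i$ in
base $p$. This function is subadditive, $v(i!)=i\rho-\dg(i)$, and
$\dg(i)\leq l+i/p^l$ for all integers $l\geq0$. We will also use the
following consequence of Vandermonde's identity (see
\cite[Paragraph 9.2]{Roz}):
\begin{equation}\label{binom}
v\Bigl(\binom xi-\binom yi\Bigr)\geq v(x-y)-\lfloor\log_pi\rfloor
\qquad(x,y\in\Z_p,\ i\geq1).
\end{equation}

\section{Period rings and congruences}\label{rings}

\subsection{Gauss valuations}

The facts recalled here can be found in \cite{FF}. Let
$\eps=(1,\zeta,\dots)\in\Cf$ be a compatible system of $p$-power roots of
unity with $\zeta\neq1$, and normalize the valuation of $\Cf$ by
$v^\flat(\eps-1)=1$. For $r>0$ put
$v_r(\sum p^i[x_i])=\min(i+rv^\flat(x_i))$. For a compact interval
$I\subset(0,\infty)$, complete $W(\OO_{\Cf})[1/p,1/[\eps-1]]$ for
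$v_I=\min_{r\in I}v_r$, and let $B_I$ be the tensor product of the result
with $E$, with the tensor product norms. Put $B_r=B_{[r,r]}$. Then:
\begin{itemize}
\item $G_{\Q_p}$ acts by isometries, and $v_r(\varphi x)=v_{pr}(x)$.
\item For $x\neq0$, the function $r\mapsto v_r(x)$ is concave and piecewise
affine with rational coefficients. So at an irrational $r$ its value
determines its slope.
\item $B_I$ is a finite product of rings on which $v_r$ is a valuation, and
$H_{\Q_p}$ permutes them transitively. So $v_r(xy)=v_r(x)+v_r(y)$ if $x$ is
fixed by $H_{\Q_p}$. For irrational $r$ the factors of $B_r$ are fields.
\item For rational $r$, the kernel of $\varphi-1:B_{[r,pr]}\to B_r$ is $E$.
\end{itemize}

Put $q=[\eps^{1/p}]$ and $t=\log q$, so that $pt$ is Fontaine's period. Put
$r_0=p/(p-1)$, and note that $r_0/p=r_0-1=\rho$. We have
$v_r([\eps^{1/p^l}]-1)=r/p^l$ for $r\leq p^lr_0$. Moreover $v_r(t)=r-1$ on
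$[r_0-1,r_0]$ and $v_r(t)=r/p$ on $[r_0,pr_0]$. Hence, for $r=r_0-\eta$ with
$0\leq\eta\leq1$,
\begin{equation}\label{divided}
v_r(t^i/i!)=\dg(i)-i\eta,\qquad v_{pr}(t^i/i!)=\dg(i)+i(1-\eta).
\end{equation}
In particular
\begin{equation}\label{polar}
v_r(i!\,t^{-i-1})\geq-l-1\qquad\text{if }\eta=p^{-l}.
\end{equation}

We call an element \emph{regular} if it is defined over $B_I$ for all compact
$I\subset(r_0/p,pr_0)$. In this range $t$ has a single zero. It is simple,
it lies at radius $r_0$, and the completed local ring there is
$B_{dR}^+$, in which $q=\zeta\exp(t)$. For $r_0<r<pr_0$ we have $q=\exp(t)$
in $B_r$.

A stable lattice $T$ in a representation $V$ defines $v_r$ on
$V\otimes_EB_I$, on its determinant and on its endomorphisms: we take the
minimum over the coordinates in a basis of $T$.

\subsection{A criterion for congruence}

In this Paragraph $r$ is rational and $I=[r,pr]$. The following lemma is a
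quantitative form of a standard approximation argument (compare \cite{KL}).

\begin{lemm}\label{glue}
\begin{enumerate}
\item For $x\in B_r$ there is $y\in B_I$ with $y-\varphi(y)=x$ and
$v_I(y)\geq v_r(x)$.
\item If $K\in M_2(B_r)$ and $v_r(K-1)>0$, there is $Y\in\GL_2(B_I)$ with
$K\varphi(Y)=Y$ and $v_I(Y-1)\geq v_r(K-1)$.
\end{enumerate}
\end{lemm}

\begin{proof}
For (1) it is enough to solve the equation up to an error of valuation at
least $v_r(x)+1$. By linearity and density we may assume $x=[a]$. The
equation $b-b^p=a$ has a root with
$\min(v^\flat(b),pv^\flat(b))=v^\flat(a)$. Then $v_I([b])=v_r([a])$, and
$[b]-[b^p]-[a]\in p[a]W(\OO_{\Cf})$.

For (2), solve $y-\varphi(y)=K-1$ and replace $K$ by
$(1+y)^{-1}K\varphi(1+y)$. This at least doubles $v_r(K-1)$. We iterate, and
take for $Y$ the product of the matrices $1+y$.
\end{proof}

\begin{prop}\label{criterion}
Let $V,V'$ be representations of dimension $2$, let $T\subset V$ be a stable
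lattice, and let $\iota:V\otimes B_I\to V'\otimes B_I$ be a linear
isomorphism. Define linear maps $K$ and $K_g$ by
$\iota^{-1}\varphi\iota=K\varphi$ and $\iota^{-1}g\iota=K_g\,g$. If
$v_r(K-1)>n$ and $v_{pr}(K_g-1)>n$ for all $g\in G_{\Q_p}$, then $T$ is
isomorphic modulo $p^n\mathfrak m$ to a stable lattice of $V'$.
\end{prop}

\begin{proof}
Take $Y$ as in Lemma \ref{glue}. Then $\iota Y$ sends a basis of $T$ to a
$\varphi$-invariant basis of $V'\otimes B_I$, that is, to a basis of $V'$. If
$g$ has matrix $M_g$ on $T$, its matrix in the new basis is
$Y^{-1}K_gM_g\,g(Y)$. This matrix has entries in $E$, and applying $v_{pr}$
shows that it is congruent to $M_g$ modulo $p^n\mathfrak m$.
\end{proof}

\section{Local constancy with respect to $a_p$}\label{trace}

\subsection{The periods}

The relation $\sim_n$ is compatible with duality, so we work with
$V=V_{k,a_p}^*$ and fix a stable lattice in it. On $D=D_{\mathrm{cris}}(V)$
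we have $\varphi^2-a_p\varphi+p^h=0$. The filtration jumps at $0$ and $h$. If
$f$ spans $\mathrm{Fil}^hD$, then $(f,\varphi f)$ is a basis of $D$.

We use the comparison isomorphism in the following form
\cite[Chapter 10]{FF}. For all $I$ we have $D\subset V\otimes B_I$ and
$D\otimes B_I[1/t]=V\otimes B_I[1/t]$, compatibly with $\varphi$ and
$G_{\Q_p}$. For $I\subset(r_0/p,pr_0)$, the module $V\otimes B_I$ is spanned
by $D$ and $t^{-h}f$. Also $\det D=t^h\det V$.

For $0\neq d\in D$, the concave function $v_r(d)$ is strictly increasing,
because $v_{p^ir}(d)=v_r(\varphi^id)$ tends to infinity with $i$. For a basis
$(d,d')$ of $D$ put
$$\theta_r(d,d')=v_r(d\wedge d')-v_r(d)-v_r(d')\geq0 .$$
This function is convex on $[r_0-1,r_0]$.

\subsection{The constraint coming from the Galois action}

Let $c_p=v(2p)+r_0$, so that $c_p\leq4$. The next proof uses Tate's
normalized traces \cite{Tate}.

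\begin{lemm}\label{angle}
Let $r\in(r_0-1,r_0)$ be irrational, and let $m$ be the slope at $r$ of
$v_r(d')-v_r(d)$. If $\theta=\theta_r(d,d')$ is larger than $c_p$, then
$m\in(p-1)\Z$ and $v(m)\geq\theta-c_p$.
\end{lemm}

\begin{proof}
In each factor of $B_r$, choose a coordinate of $d$ of minimal valuation, and
divide the corresponding coordinate of $d'$ by it. We get $z\in B_r$ with
$v_r(d'-zd)=v_r(d')+\theta$. As $d$ and $d'$ are invariant, it follows that
$v_r(z)=v_r(d')-v_r(d)$ and $v_r(gz-z)\geq v_r(z)+\theta$ for all
$g\in G_{\Q_p}$.

We first descend $z$. By density we may assume that $z$ is an $E$-linear
combination of Teichm\"uller lifts from a finite Galois extension of the
perfect field $(\Cf)^{H_{\Q_p}}$. This extension contains elements $b$ of
trace $1$. Taking $p$-power roots, we can make $v^\flat(b)$ as close to $0$
as we like, and then $v_r(\mathrm{Tr}[b]-1)>0$. Replace $z$ by
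$\mathrm{Tr}([b]z)/\mathrm{Tr}[b]$. The new element lies in the closure of
$\bigcup_lE(X_l)$, where $X_l=[\eps^{1/p^l}]-1$. So, without changing
$v_r(z)$, we may assume that $z$ lies in the completion $\mathcal K_l$ of
some $E(X_l)$, and that
$$v_r(gz/z-1)\geq\theta-(r_0-r)>\rho\qquad\text{for all }g.$$

As $r$ is irrational, $\mathcal K_l$ is a field of Laurent series in $X_l$,
and the $X_l^i$ for $0\leq i<p^l$ form an orthogonal basis over
$\mathcal K_0$. The normalized trace to $\mathcal K_0$ sends $X_l^i$ to
$(-1)^i$, so it lowers valuations by at most $r$. As $r>\rho$, the field
$\mathcal K_0$ is also a field of Laurent series in $t$. Taking the constant
term in $t$ of the normalized trace, we get a $G_{\Q_p}$-invariant linear
form $\Lambda:\mathcal K_l\to E$ with $\Lambda(1)=1$ and
$v(\Lambda x)\geq v_r(x)-r$.

The value of $v_r(z)$ shows that $p^lm\in\Z$ and that
$z^{p^l}=ct^{p^lm}(1+y)$, with $c\in E$ and $v_r(y)>0$. Therefore
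$$(gz/z)^{p^l}=\chi(g)^{p^lm}\,g(1+y)/(1+y).$$
Reducing to the residue field shows that $p-1$ divides $p^lm$. Taking
logarithms gives $\Lambda(\log(gz/z))=m\log\chi(g)$. For $\chi(g)=1+2p$ we
obtain $v(m)+v(2p)\geq\theta-r_0$. In particular $v(m)>0$, so $m$ is an
integer.
\end{proof}

\subsection{The Hodge line}

We write $\sigma=\sigma(k)$.

\begin{prop}\label{hodge}
We have $v_{r_0}(\varphi f)=v_{r_0}(f)+\sigma$ and
$\theta_{r_0}(f,\varphi f)\leq\ell+4$. If $h\geq2$, we also have
$\theta_{r_0}(f,\varphi f)\leq\lfloor\log_p(h-1)\rfloor+c_p$.
\end{prop}

\begin{proof}
Let $F(r)=v_r(f)$, $x=F(r_0)-F(r_0/p)$ and $y=F(pr_0)-F(r_0)$. The two
intervals involved have lengths $1$ and $p$. Write $F'_-$ and $F'_+$ for the
one-sided derivatives. As $t^{-h}f$ is regular, $F(r)-hv_r(t)$ is concave
near $r_0$. Hence
\begin{equation}\label{kink}
x\geq F'_-(r_0)\geq h(1-1/p)+F'_+(r_0)\geq h(1-1/p)+y/p .
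\end{equation}
Consider the relation $\varphi^2f-a_p\varphi f+p^hf=0$ at radius $r_0/p$.
After subtracting $F(r_0/p)$, its three terms have valuations $x+y$, $x+s$ and
$h$.

If $y>s$, then $F(pr)+s=F(r)+h$ near $r_0/p$. So $x=h-s$ and
$pF'_+(r_0)=F'_+(r_0/p)\geq x$. Then \eqref{kink} gives $x\geq h$, which is
absurd.

If $y=s$, then $x+s\leq h$, and \eqref{kink} gives $s\leq h/(p+1)$.

If $y<s$, then $F(p^2r)=F(r)+h$ near $r_0/p$. So $x+y=h$ and
$$y\geq pF'_-(pr_0)\geq pF'_+(pr_0)=F'_+(r_0/p)/p\geq x/p .$$
This gives $y\geq h/(p+1)$, while \eqref{kink} gives $y\leq h/(p+1)$. So all
these inequalities are equalities, and $s>h/(p+1)$.

Thus $y=\sigma$ in all cases. Just to the left of $r_0$, the slope of
$v_r(f)-v_r(\varphi f)$ is $m=F'_-(r_0)-pF'_-(pr_0)$. We have
$h/2\leq F'_-(r_0)\leq h$ and $0<pF'_-(pr_0)\leq y\leq h/3$, so $0<m<h$. If
$s>h/(p+1)$, the equalities above give $m=h(p-1)/(p+1)$, so $v(m)=v(h)$. We
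conclude by Lemma \ref{angle} and continuity.
\end{proof}

Part (1) of Theorem A is now contained in the following statement.

\begin{coro}\label{apconst}
If $v(a_p'-a_p)>n+\sigma+\theta_{r_0}(f,\varphi f)$, the chosen lattice of
$V$ is isomorphic modulo $p^n\mathfrak m$ to a stable lattice of
$V_{k,a_p'}^*$.
\end{coro}

\begin{proof}
Let $K_0$ be the endomorphism $x\mapsto\frac{f\wedge x}{f\wedge\varphi f}f$
of $D$, and let $K=1+(a_p'-a_p)K_0$. Then $K\varphi$ has trace $a_p'$ and
determinant $p^h$, and does not preserve $Ef$. So $(D,K\varphi)$, with the
same filtration, is the filtered $\varphi$-module of $V_{k,a_p'}^*$. We have
$$v_{r_0}(K_0)=2v_{r_0}(f)-v_{r_0}(f\wedge\varphi f)
=-\sigma-\theta_{r_0}(f,\varphi f).$$
Apply Proposition \ref{criterion} with $r$ slightly smaller than $r_0$ and
$\iota$ induced by the identity of $D$, for which $K_g=1$.
\end{proof}

\section{Local constancy with respect to the weight}\label{weight}

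\subsection{Fixing an eigenvalue}

In this Section and the next, we fix $\alpha\in E^\times$ of valuation $s>0$.
We say that an integer $h$ is \emph{admissible} if $h>s$ and
$\alpha^2\neq p^{h-1}$. In that case we put $\beta=p^h/\alpha$,
$\kappa=\beta-p\alpha\neq0$ and $V(h)=V_{h+1,\alpha+\beta}^*$. In
$D=D_{\mathrm{cris}}(V(h))$ let $e=(\varphi f-\beta f)/\kappa$ and $d=f+e$.
Then
$$\varphi e=\alpha e,\qquad\varphi(f+pe)=\beta d .$$
The function $F_e(r)=v_r(e)$ is concave and increasing, and
$F_e(pr)=F_e(r)+s$. So, for $0\leq\eta\leq1/2$,
\begin{equation}\label{Fe}
F_e(r_0)-F_e(r_0-\eta)\leq\eta s,\qquad F_{e,\pm}'(r_0-\eta)\leq2s,\qquad
F'_{e,-}(r_0)\leq s\leq pF'_{e,+}(r_0).
\end{equation}

For an $H_{\Q_p}$-invariant vector $y$ such that $(e,y)$ is a basis after
inverting $t$, let $N_y$ and $H_y$ be the endomorphisms that kill $e$ and
send $y$ to $e$ and to $y$ respectively. Then
$$v_r(N_y)=2v_r(e)-v_r(e\wedge y),\qquad v_r(H_y)=v_r(N_y)+v_r(y)-v_r(e).$$
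Put $N=N_f$. Note that $H_{f+ce}=H_f+cN$ and $v_r(H_d)=-\theta_r(e,d)$.
Finally let
$$\tau=\tau(h)=\ell+4+v(\kappa)-\sigma,$$
where $\ell$ and $\sigma$ are computed for the weight $h+1$ and the trace
$\alpha+\beta$.

\begin{lemm}\label{tau}
We have $\theta_r(e,d)\leq\tau$ on $[r_0-1,r_0]$. For $r=r_0-\eta$ with
$0\leq\eta\leq1/2$, and for $i\geq0$,
\begin{equation}\label{Nbound}
v_r(t^iN/i!)\geq\dg(i)+\eta(h-i)-2\eta s-\tau .
\end{equation}
\end{lemm}

\begin{proof}
Both $v(\alpha)$ and $v(\beta)$ are at least $\sigma$, hence so is
$v(\kappa)$. By Proposition \ref{hodge},
$$v_{r_0}(e)\geq v_{r_0}(f)+\sigma-v(\kappa),\qquad
v_{r_0}(e\wedge f)\leq2v_{r_0}(f)+\sigma+\ell+4-v(\kappa).$$
So $N$ and $H_f$ have valuation at least $-\tau$ at $r_0$, and the same holds
for $H_d$ and $H_{f+pe}$. As $v_{r_0/p}(H_d)=v_{r_0}(H_{f+pe})$, the first
claim follows by convexity. The second follows from \eqref{divided} and
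\eqref{Fe}, since $v_r(N)$ is $2F_e(r)-hv_r(t)$ up to a constant.
\end{proof}

\subsection{An explicit basis}

Write $h=\nu+j$ with $\nu\geq1$ and $j\geq0$. Only $j=0$ is needed for
Theorem A. Put $\lambda=\alpha^2/p^j$ if $j\leq s$ and $\lambda=0$ otherwise,
so that $v(\lambda)>0$. For $i\in\Z$ let $S_i=\sum_{a\in\mu_{p-1}}a^iq^a$.
With $c_\nu=(-1)^{\nu-1}(\nu-1)!$, define
\begin{gather*}
\Sigma_\nu=\sum_{i=0}^{\nu-1}S_i\frac{(-t)^i}{i!},\qquad
Y_\nu=(p-1)\sum_{i\geq0,\ p-1\mid\nu+i}
\frac{t^i}{(1-\lambda p^i)(\nu+i)\,i!},\\
A_\nu=\Bigl(\frac{d}{dt}\Bigr)^{\nu-1}\frac{S_0}{t}
=c_\nu t^{-\nu}\Sigma_\nu
=\sum_{m\geq0}(-1)^m(\nu-1)_mS_{\nu-1-m}\,t^{-m-1}.
\end{gather*}
The series $Y_\nu$ converges for $r>r_0$, so $\varphi(Y_\nu)$ is regular. Put
$$y_\nu=A_\nu+c_\nu t^{-\nu}+\lambda\varphi(Y_\nu),\qquad
f_\nu=c_\nu t^{-\nu}f+y_\nu e
=c_\nu t^{-\nu}d+(A_\nu+\lambda\varphi(Y_\nu))e .$$

\begin{lemm}\label{basis}
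The elements $y_\nu$ and $f_\nu$ are regular, and $(e,f_h)$ is a basis of
$V(h)\otimes B_I$ for $I\subset(r_0/p,pr_0)$. For $r_0-1<r<r_0$ we have:
\begin{enumerate}
\item $f_\nu=c_\nu t^{-\nu}(f+pe)+Y_\nu e$ at radius $pr$;
\item $\varphi f_\nu=p^j\alpha^{-1}c_\nu t^{-\nu}d+\alpha\varphi(Y_\nu)e$ at
radius $r$, and this equals $p^j\alpha^{-1}(f_\nu-A_\nu e)$ if $j\leq s$;
\item $v_r(f_\nu)\geq v_r(A_\nu e)$ if $j<s$.
\end{enumerate}
\end{lemm}

\begin{proof}
In $B_{dR}^+$ we have $S_0=\sum_iS_i(\zeta)t^i/i!$, where
$S_i(\zeta)=\sum_aa^i\zeta^a$ and $S_0(\zeta)=-1$. So
\begin{equation}\label{dR}
A_\nu+c_\nu t^{-\nu}=\sum_{i\geq0}\frac{S_{\nu+i}(\zeta)}{\nu+i}\,\frac{t^i}{i!},
\end{equation}
which gives the first assertions. At radius $pr$ we have instead
$S_0=(p-1)\sum_{p-1\mid i}t^i/i!$, so
$A_\nu=(p-1)c_\nu t^{-\nu}+Y_\nu-\lambda\varphi(Y_\nu)$. This gives (1), and
(2) follows.

Suppose that (3) fails, and let $\psi(x)=v_x(f_\nu)$. By (2),
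$\psi(px)=\psi(x)+j-s$ for $x$ near $r$. By concavity
$p\psi'_+(pr)=\psi'_+(r)\geq\psi'_+(pr)$, so $\psi'_+(pr)\geq0$. Hence
$\psi(pr)\geq\psi(r)$, which contradicts $j<s$.
\end{proof}

\subsection{Changing the weight}

We abbreviate $N_{f_\nu}=t^\nu N/c_\nu$ to $N_\nu$, and $H_{f_\nu}$ to
$H_\nu$. Let $l\geq1$ be an integer and $r=r_0-p^{-l}$. The relevant quantity
is
$$\Xi_\nu(r)=-\min_{0\leq i<\nu}v_r(t^iN/i!).$$
Both $A_\nu N_\nu=\Sigma_\nu N$ and $N_\nu$ have valuation at least
$-\Xi_\nu(r)$ at $r$. If $j\leq s$, Lemma \ref{basis}(2) gives
\begin{equation}\label{atpr}
v_{pr}(N_\nu)=v_r(N_\nu)+2s-j,\qquad v_{pr}(H_\nu)=v_r(H_\nu-A_\nu N_\nu).
\end{equation}
Let $h'\equiv h\bmod p-1$ be admissible, and put $\nu'=h'-j$. We mark with a
prime the objects attached to $h'$.

\begin{prop}\label{errors}
Suppose that $j\leq s$. Let $\iota_0$ be the isomorphism, defined after
inverting $t$, that sends $(e,f_\nu)$ to $(e',f'_{\nu'})$. The associated
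maps $K$ and $K_g$ satisfy
$$v_r(K-1)\geq v(h'-h)-\Xi_\nu(r)-l-1,\qquad
v_{pr}(K_g-1)\geq v(h'-h)+\min(v_{pr}(H_\nu),v_{pr}(N_\nu)).$$
\end{prop}

\begin{proof}
By Lemma \ref{basis}(2), $K=1+(A_\nu-A_{\nu'})N_\nu$. The element $S_i$ is
integral and depends only on $i$ modulo $p-1$. Moreover
$$(\nu'-1)_m-(\nu-1)_m=\sum_{b=1}^m\binom mb(h'-h)_b(\nu-1)_{m-b}.$$
So $K-1$ is an integral combination of the products of $(h'-h)_b\,t^{-b}$ and
$t^iN/i!$, for $b\geq1$ and $0\leq i<\nu$. As $(h'-h)_b$ is divisible by
$(h'-h)(b-1)!$, the first bound follows from \eqref{polar}.

Let $\gamma=\chi(g)$. By Lemma \ref{basis}(1),
$gf_\nu=\gamma^{-\nu}(f_\nu+b_ge)$ at radius $pr$, where
$$b_g=(p-1)\sum_{i\geq0,\ p-1\mid\nu+i}\frac{\gamma^{\nu+i}-1}{\nu+i}\,
\frac{t^i}{(1-\lambda p^i)\,i!}.$$
Hence $K_g=1+(\gamma^{h-h'}-1)H_\nu+(\gamma^{h-h'}b_g'-b_g)N_\nu$. Let
$\gamma_1$ be the component of $\gamma$ in $1+p\Z_p$. When $p-1$ divides $m$,
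$$\frac{\gamma^m-1}{m}=\sum_{b\geq1}\binom{m-1}{b-1}\frac{(\gamma_1-1)^b}{b}.$$
This number is integral. By \eqref{binom}, it changes by a multiple of $h'-h$
when $m$ is replaced by $m+h'-h$. So $v_{pr}(b_g)\geq0$ and
$v_{pr}(b_g'-b_g)\geq v(h'-h)$. As $v(\gamma^{h-h'}-1)\geq v(h'-h)$, the
second bound follows.
\end{proof}

\begin{coro}\label{hconst}
If $v(h'-h)>n+\Xi_h(r)+l+1$, the chosen lattice of $V(h)$ is isomorphic
modulo $p^n\mathfrak m$ to a stable lattice of $V(h')$. In particular
$V(h)\sim_nV(h')$ if $v(h'-h)>n+\tau(h)+L+3$.
\end{coro}

\begin{proof}
Take $j=0$, so that $\iota_0$ is an isomorphism over $B_{[r,pr]}$. Lemma
\ref{basis}(3) gives $v_r(H_h)\geq v_r(A_hN_h)\geq-\Xi_h(r)$. By
\eqref{atpr}, $H_h$ and $N_h$ have valuation at least $-\Xi_h(r)$ at $pr$. So
Proposition \ref{criterion} applies. For $l=L$, \eqref{Nbound} gives
$\Xi_h(r)\leq\tau+2$.
\end{proof}

\begin{proof}[Proof of Theorem A(2)]
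Take $\alpha=a_p$ and $h'=k'-1$. The traces $a_p$ and $a_p+p^h/a_p$ differ by
an element of valuation $h-s>n+\sigma+\ell+4$. So they give the same $\sigma$
and $\ell$, and $V_{k,a_p}^*\sim_nV(h)$ by part (1). We have
$\tau(h)=\Delta(k)+\ell+5$. The hypothesis on $k'$ implies
$h'\geq2^{n+8}(s+1)$. So $h'$ is admissible, and $V(h)\sim_nV(h')$ by
Corollary \ref{hconst}. Finally $h'-s>n+s+\log_ph'+4$, so
$V(h')\sim_nV_{k',a_p}^*$ by part (1).
\end{proof}

\section{Large weights}\label{large}

We now replace the size of $h$ by its $p$-adic distance to the small
integers. Throughout this Section $l=L+14$ and $J=p^l$. Note that
$\tau(h)\leq\lfloor\log_ph\rfloor+5$ when $h>(p+1)s+1$.

\subsection{Weights far from the small integers}

\begin{lemm}\label{tail}
Let $\Omega$ be a power of $p$ with $p^4(4s+\log_ph+5)\leq\Omega<h$. Suppose
that $v(h-j)\leq w$ for all $|j|\leq\Omega$. Then
$\Xi_h(r_0-p^{-L})\leq w+19$.
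\end{lemm}

\begin{proof}
Write $h=\nu+j$ with $\Omega\mid\nu$ and $1\leq j\leq\Omega$, and let
$Q=p^{v(\nu)}\geq\Omega$. Choose an irrational $\eta\in(6/Q,8/Q)$, and put
$r=r_0-\eta$. For an endomorphism $X$, let $m(X)$ be the slope at $r$ of
$v_r(X)-v_r(N)$. Put $R=H_d+\Sigma_\nu N$. We will see that there is no
cancellation in the equality $H_d=R-\Sigma_\nu N$.

\emph{The term $\Sigma_\nu N$.} Expanding $S_i$ in powers of $q-1$ shows that
$v_r(S_i)=i'r/p$, where $i'\in[0,p-2]$ is congruent to $-i$ modulo $p-1$. By
\eqref{divided}, the term of index $i=\nu-x$ in $\Sigma_\nu$ therefore has
valuation
$$\delta(x)+\eta x^*-\eta\nu,\qquad\text{where }
\delta(x)=\lceil\dg(\nu-x)\rceil\text{ and }x^*=x-i'/p\in(x-1,x].$$
These valuations are distinct. Let $\delta_0=\lceil\dg(\nu)-\rho\rceil$. For
$1\leq x\leq Q$ we have $\dg(\nu-x)=\dg(\nu)-\rho+v(\nu)-\dg(x-1)$. So
$\delta(Q/p^3)=\delta_0+3$, and $\delta(x)\geq\delta_0+4$ for $x\leq Q/p^4$.
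For all $x$ we have
\begin{equation}\label{digits}
\dg(\nu-x)\geq\dg(\nu)-\rho\lceil x/Q\rceil ,
\end{equation}
hence $\delta(x)\geq\delta_0-x/Q$. So $\delta(x)+\eta x^*\geq\delta_0+4$ for
$x\geq Q$. As $\eta Q/p^3<1$, the dominant term has $Q/p^4<x<Q$, and
\begin{equation}\label{dominant}
v_r(\Sigma_\nu)<\delta_0+4-\eta\nu,\qquad
\nu-Q<m(\Sigma_\nu N)<\nu-Q/p^4 .
\end{equation}

\emph{The term $R$.} We have $R=H_f+(1+\Sigma_\nu)N$, so $t^jR$ is regular by
\eqref{dR}. At radius $pr$ we have $\sum_{i\geq0}S_i(-t)^i/i!=p-1$, hence
$$R=H_{f+pe}-\sum_{i\geq\nu}S_i\frac{(-t)^i}{i!}N .$$
Here $v_{pr}(H_{f+pe})=v_r(H_d)\geq-\tau$. For $i\geq\nu$, the valuation of
$t^{i+j}N/i!$ increases with the radius, and it is at least $j\rho-\tau$ at
$r_0$. So $v_{pr}(t^jR)\geq j\rho-\tau$. Suppose that $v_r(R)\leq0$. Then
$v_r(t^jR)\leq j\rho$. As $pr-r>1$, concavity shows that $v_r(t^jR)$ has
slope at least $-\tau$ at $r$. By \eqref{Fe} we get
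$m(R)\geq\nu-\tau-4s\geq\nu-Q/p^4$.

\emph{Conclusion.} Since $v_r(H_d)\leq0$, one of $v_r(R)$ and
$v_r(\Sigma_\nu N)$ is non-positive. They cannot be equal, because the
corresponding slopes would then differ and $r$ is irrational. So $v_r(H_d)$
is the smaller of the two, and $m=m(H_d)$ is larger than $\nu-Q$.

On the other hand $m=h-2F_e'(r)-\frac{d}{dr}\theta_r(e,d)\leq h+2\tau$,
because $\theta_r(e,d)$ is convex with values in $[0,\tau]$. Every integer in
$(\nu-Q,h+\Omega]$ has valuation at most $w$. As $m$ is the slope of
$v_r(d)-v_r(e)$, Lemma \ref{angle} gives
$v_r(\Sigma_\nu N)\geq v_r(H_d)\geq-w-4$. By \eqref{dominant},
$v_r(N)\geq-w-8-\delta_0+\eta\nu$.

Let $\eta_1=p^{-L}\geq8/Q$ and $r_1=r_0-\eta_1$. By \eqref{Fe} we have
$v_{r_1}(N)\geq v_r(N)+(\eta_1-\eta)h-2$. So, for $0\leq i<h$,
$$v_{r_1}(t^iN/i!)\geq-w-10-\eta j+\dg(i)-\delta_0+\eta_1(h-i).$$
We have $\eta j\leq8$. Also $\dg(i)\geq\delta_0-1-(h-i)/Q$: this follows from
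\eqref{digits} if $i<\nu$, and from $\dg(i)\geq\dg(\nu)$ otherwise. The
result follows.
\end{proof}

\begin{prop}\label{far}
Suppose that $w=\max_{|j|\leq J}v(h-j)$ is finite. Then the reduction of
$V(h')$ is the same for all admissible $h'\equiv h\bmod(p-1)p^{w+L+21}$.
\end{prop}

\begin{proof}
Let $m=w+L+21$. Moving $h$ inside its class does not change $w$, so we may
assume that $p^m<h\leq p^{m+1}$. Let $\Omega$ be the least power of $p$ with
$\Omega\geq p^4(4s+m+6)$. As $w\geq L+14$, we have $\Omega\leq p^{w-2}$.

We claim that $v(h-j)\leq w$ for $|j|\leq\Omega$. This is clear if
$\Omega\leq J$. Otherwise one such $j$ has $v(h-j)=w$, and the others are not
congruent to it modulo $p^w$. We conclude by Lemma \ref{tail} and Corollary
\ref{hconst}, used at the radius $r_0-p^{-L}$.
\end{proof}

\subsection{Weights close to a small integer}

\begin{prop}\label{near}
There is an absolute integer constant $C_1$ with the following property. Let
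$u=C_1L$, $|j|\leq J$ and $1\leq c\leq p-1$, and suppose that $j\leq s$ or
$c\neq p-1$. Then the reduction of $V(h')$ is the same for all admissible
$h'\equiv cp^u+j\bmod(p-1)p^u$.
\end{prop}

\begin{proof}
We choose $C_1$ such that $u>3l+17+\log_p(2u+12)$. We take as base point
$h=\nu+j$ with $\nu=cp^u$, so that $\tau\leq u+5$. Let $r=r_0-1/J$. By
subadditivity, $\dg(\nu-x)\geq\dg(\nu-1)-\dg(x-1)\geq u-l-x/J$. So
\eqref{Nbound} gives
\begin{equation}\label{Xinu}
\Xi_\nu(r)\leq l+7 .
\end{equation}
This also makes sense for $j\leq0$. In that case $\Xi_h(r)\leq\Xi_\nu(r)$,
and Corollary \ref{hconst} concludes. From now on $j\geq1$.

\emph{An approximate inverse of $y_\nu$.} We claim that there is a regular
$z$ with $zy_\nu\equiv1\bmod t^j$ and
\begin{equation}\label{z}
v_{[r,r_0]}(z)\geq u-6,\qquad v_{pr}(z)\geq u+2s .
\end{equation}
The construction will use only that $p^u$ divides $\nu$. Let $\mathcal D$ be
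the ring of series $\sum b_it^i/i!$ with $b_i\in\OO\otimes\Z_p[\zeta]$. By
\eqref{dR}, $y_\nu=\sum\frac{g_i}{\nu+i}\frac{t^i}{i!}$ with
$g_i\in\OO\otimes\Z_p[\zeta]$. The element $g_0$ is a unit or a Gauss sum, so
it divides $p$. For $1\leq i<j$, the number $\nu/(\nu+i)$ is divisible by
$p$. Hence $y_\nu^{-1}\equiv\nu b/p\bmod t^j$ for some $b\in\mathcal D$.

Using $\sum_{a=0}^{p-1}\zeta^a=0$, write $pb=\sum_{a=0}^{p-1}\zeta^ab_a$,
where the $b_a$ are divided power series over $\OO$ with $\sum b_a=0$. Put
$$z=\frac{\nu}{p^2}\sum_{a=0}^{p-1}q^a\,[\exp(-at)b_a]_{<4J},$$
where the bracket denotes truncation in degrees less than $4J$. The
congruence holds because $q=\zeta\exp(t)$ in $B_{dR}^+$. The first bound
follows from \eqref{divided}. So does the second, since at radius $pr$ the
sum without truncation is zero. This proves the claim. It follows that
$(t^{-j}(e-zf_\nu),f_\nu)$ is a regular basis: both vectors are regular, and
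their determinant is $c_\nu\,e\wedge t^{-h}f$.

\emph{The case $1\leq j\leq s$.} By \eqref{polar}, $v_r(A_\nu)\geq-l-1$. We
first show that for some stable lattice
\begin{equation}\label{lattice}
v_r(f_\nu)\geq v_r(e)-l-2 .
\end{equation}
For $j<s$ this follows from Lemma \ref{basis}(3). Let $j=s$. As $V(h)$ is
irreducible, it has finitely many stable lattices up to homothety. Choose
one, $T$, that maximizes $2v_r(f_\nu)-v_r(e\wedge f_\nu)$, and suppose that
\eqref{lattice} fails. Let $\omega$ be a unit of
$W(\overline\F_p)\otimes\OO$ with $\varphi(\omega)=\alpha p^{-j}\omega$. By
Lemmas \ref{basis}(2) and \ref{glue}(1), $\omega f_\nu=x+y$ with $x\in V(h)$
and $v_{[r,pr]}(y)\geq v_r(f_\nu)+1=v_r(x)+1$. At radius $pr$ we have
$g(\omega f_\nu)\in\OO^\times\omega(f_\nu+b_ge)$, and
$v_{pr}(b_ge)\geq v_r(e)\geq v_r(x)+1$. So the line $T_0=T\cap Ex$ is stable
modulo $p$, and $T+p^{-1}T_0$ is a stable lattice. Passing to it increases
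both $v_r(f_\nu)$ and $v_r(e\wedge f_\nu)$ by $1$, which contradicts the
choice of $T$.

Let $N^-$ send $e$ to $f_\nu$ and kill $f_\nu$, so that
$v_r(N^-)=v_r(N_\nu)+2v_r(f_\nu)-2v_r(e)$. By \eqref{Xinu} and
\eqref{lattice}, the maps $N_\nu$, $H_\nu$ and $N^-$ have valuation at least
$-3l-11$ at $r$. By \eqref{atpr}, the same holds for $N_\nu$ and $H_\nu$ at
$pr$. By \eqref{atpr} and Lemma \ref{basis}(2), $v_{pr}(N^-)\geq-3l-11-2s$.

Let $z'$ be the analogue of $z$ for $h'$, and let $Z=1+(z-z')N^-$. By
\eqref{z}, $Z-1$ has positive valuation at $r$ and at $pr$. The map
$\iota=\iota_0Z$ sends the regular basis above to its analogue for $h'$, so
it is an isomorphism over $B_{[r,pr]}$. By Proposition \ref{errors}, it
satisfies the hypotheses of Proposition \ref{criterion} with $n=0$.

\emph{The case $j>s$ and $c\neq p-1$.} Now $\lambda=0$, and $p-1$ does not
divide $\nu$. Near $r$, the slopes of the convex function $\theta_r(e,d)$ are
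at most $2\tau J$ in absolute value. So the slopes $m$ of $v_r(d)-v_r(e)$
satisfy $|m-\nu|\leq J+4s+2\tau J\leq(2u+12)J<p^u$. If $m\in(p-1)\Z$, then
$m\neq\nu$, so $v(m)=v(m-\nu)\leq l+\log_p(2u+12)$. By Lemma \ref{angle} and
continuity,
$$v_r(H_d)\geq-l',\qquad\text{where }l'=l+7+\log_p(2u+12).$$
Put $X=v_r(e)-v_r(N_\nu)$. By this bound and \eqref{Xinu}, the vectors
$c_\nu t^{-\nu}d$, $A_\nu e$ and $e$ have valuation at least $X-l'$ at $r$.
The series $Y_\nu$ has no constant term, and $v(\nu+i)\leq1+\log_pi$ for
$i\geq1$, so $v_r(\varphi Y_\nu)\geq-1$. By its definition and Lemma
\ref{basis}(2), $f_\nu$ then has valuation at least $X-l'-1$ at $r$ and at
$pr$, hence also at $r_0$.

Suppose that $v_{r_0}(zf_\nu)>v_{r_0}(e)$. Then $F_e(x)=v_x(e-zf_\nu)$ for
$x$ near $r_0$. As $t^j$ divides $e-zf_\nu$, the slope of $F_e$ drops by at
least $j(1-1/p)$ at $r_0$. This contradicts \eqref{Fe}, since $j>s$.
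Therefore
$$v_r(e)+1\geq v_{r_0}(e)\geq v_{r_0}(zf_\nu)\geq u+X-l'-7 .$$
This means that $v_r(N_\nu)\geq u-l'-8$, that is,
$v_r(t^\nu N/\nu!)\geq-l'-8$. For $\nu\leq i<h$ we have
$v_r(t^i/i!)\geq v_r(t^\nu/\nu!)-1$. So $\Xi_h(r)\leq l'+9$, and Corollary
\ref{hconst} concludes.
\end{proof}

\subsection{Proof of Theorem B}

Take $\alpha=a_p$. We first check that $V_{k,a_p}^*$ and $V(h)$ have the same
reduction; the same argument applies to $k'$. Both traces have valuation $s$,
and their difference has valuation $h-s$. If $h\geq60$, then
$h-s-\sigma\geq h/6>\ell+4$, and Theorem A(1) applies. Now let $p\geq5$. If
$s>\lfloor h/p\rfloor$, we use the main theorem of \cite{BL}, which says that
$\Vb_{k,a}\simeq\Vb_{k,0}$ whenever $v(a)>\lfloor(k-1)/p\rfloor$. Otherwise
$h\geq p$ and $h-2s\geq3h/5>\lfloor\log_p(h-1)\rfloor+9/4$. As $c_p\leq9/4$,
Proposition \ref{hodge} and Corollary \ref{apconst} apply.

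Write $\mu=\mu(k,a_p)\geq0$ and $C_2=\max(C_1,24)$, and take $C=C_2+22$.
Choose $j$ with $|j|\leq J$ that maximizes $w=v(h-j)$. If $w\leq\mu+C_2L$, we
conclude by Proposition \ref{far}. So suppose that $w>\mu+C_2L$. If $j\leq s$
or $j\not\equiv h\bmod p-1$, we conclude by Proposition \ref{near}.

In the remaining case, $k_0=j+1$ occurs in the definition of $\mu$. Since
$w>\mu$, we get $\Delta(k_0)\leq\mu$, and in particular $j$ is admissible.
The invariant $\sigma$ of $V(j)$ is $\min(\sigma(k_0),j-s)$. So for $V(j)$
the number $v(\kappa)-\sigma$ is $\Delta(k_0)+1$ or $0$, and
$\tau(j)\leq\mu+l+5$. Thus $\tau(j)+L+3\leq\mu+24L$. By Corollary
\ref{hconst}, both $V(k-1)$ and $V(k'-1)$ have the same reduction as $V(j)$.
\qed

\section{Examples}\label{examples}

In this Section $p\geq5$ and $E$ is unramified. The notation of Sections
\ref{weight} and \ref{large} is no longer in force.

\subsection{A family of reductions}

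Let $1\leq d<M$ be integers with $p\mid M$ and $p\nmid d(d+1)$, and let
$k=2d+2+(p-1)M$. We assume that
\begin{equation}\label{star}
v(i)+v(M)+3\leq\tfrac{p-1}{2}\,|M-i|\quad
\text{for all integers }i\neq0,M\text{ with }v(i)\geq v(M).
\end{equation}
Put
$$R(M)=\prod_{i=1}^d\frac{i-M}{i+1+pM},\qquad
\Gamma(M)=R(M)^2\,\frac{d(d+1)(d+1-M)}{d-M}.$$

\begin{prop}\label{family}
Suppose that $X^2-a_pX+p^h$ has a root $\alpha\in E$ with $0<v(\alpha)<h/2$
and $\alpha^2=p^{2d}\Gamma(M)(1+M\epsilon)$, where $\epsilon\in\OO$. Then
$\Vb_{k,a_p}$ is absolutely irreducible if and only if $v(\epsilon)>0$.
\end{prop}

\begin{rema}
For $d=1$ we have $\Gamma(M)\equiv\binom{k-2}{2}\bmod pM$. We recover the
centre that appears in \cite{BGR}, and the statement agrees with the table of
\cite[Paragraph 10.1]{Roz}. For slopes at most $(p-1)/2$, discs of this kind
are described by Ghate's zig-zag conjecture \cite{Gha,Gha2}.
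\end{rema}

\begin{proof}[Proof of Proposition \ref{family}]
\emph{A basis.} Let $M'=pM+d+1$. Let $\Pi$ be the monic polynomial whose
roots are the $h+2$ integers in $[0,d]\cup[M,M']$, and put
$$P=\sum_{i=0}^dP_ix^i=\sum_{i=0}^d\frac{x^i}{\Pi'(i)},\qquad
Q=\sum_{i=M}^{M'}Q_ix^i=-\sum_{i=M}^{M'}\frac{x^i}{\Pi'(i)}.$$
By Lagrange interpolation, $(x-1)^{h+1}$ divides $P-Q$; this is the classical
Pad\'e approximation of a power of $x$. Let $\partial=x\frac{d}{dx}$ and
$\mathsf B=\smatr{P}{(\partial-d)P}{Q}{(\partial-d)Q}$. The determinant of
$\mathsf B$ has degree $M+h$, so it is a non-zero constant times
$x^M(x-1)^h$. As $h$ is odd, comparing its extreme coefficients gives
$MP_0Q_M=-(1+pM)P_dQ_{M'}$. Also $P_0/P_d=R(M)$.

Let $u=[p^\flat]$ and $x=u/p$, so that $(x-1)/t$ is a regular unit. Let
$\beta=p^h/\alpha$, and write $f=e_\beta+e_\alpha$ as a sum of eigenvectors.
The two vectors $t^{-h}(e_\beta,e_\alpha)\mathsf B$ form a regular basis. We
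work at radius $r=r_0-1/2$, where
$$v_r(u)=\frac{p+1}{2p},\qquad v_r(1/x)=\frac{p-1}{2p},\qquad
v_r(\varphi x)=\frac{p-1}{2}.$$

\emph{The matrix of $\varphi$.} Let $c=-M'(M'-M)/(pM)$. Define polynomials
$\tilde P,\tilde Q$ in $x$ and $\hat P,\hat Q$ in $1/x$, all with constant
term $1$, by
$$P=P_0\tilde P=P_dx^d\hat P,\qquad
Q=Q_Mx^M\tilde Q=Q_{M'}x^{d+pM}(x+c\hat Q).$$
Put $\tilde Z=(\tilde Q-\tilde P)/M$ and $\hat Z=x+c(\hat Q-\hat P)$. Then
$$\mathsf B=\diag(P_0,Q_Mx^M)\matr101M Y_0
=\diag(P_dx^d,Q_{M'}x^{d+pM})\matr10cx Y_\infty,$$
where
$$Y_0=\matr{\tilde P}{(\partial-d)\tilde P}{\tilde Z}{(\partial-d)\tilde Z+\tilde Q},
\qquad
Y_\infty=\matr{\hat P}{\partial\hat P}{\hat Z/x}{(\partial\hat Z+pM(x+c\hat Q))/x}.$$
Their constant terms are $Y_0(0)=\smatr1{-d}01$ and
$Y_\infty(\infty)=\smatr101{1+pM}$. Let $\lambda=\alpha/(p^dR(M))$, which is a
unit. The matrix of $\varphi$ in our basis is
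\begin{equation}\label{Phi}
p^{-h}\mathsf B^{-1}\diag(\beta,\alpha)\varphi(\mathsf B)
=u^{-d}\,Y_\infty^{-1}\matr{\lambda^{-1}}{0}{\nu/u}{-(1+pM)\lambda/u}\varphi(Y_0),
\end{equation}
where $\nu=(M'(M'-M)\lambda^{-1}-(1+pM)\lambda)/M$. The hypothesis on
$\alpha$ gives
\begin{equation}\label{nu}
M\lambda(d\nu+\lambda)\equiv d(d+1)(d+1-M)-(d-M)\lambda^2
\equiv-d(d+1)^2M\epsilon\pmod{pM}.
\end{equation}
In particular $\nu\in\OO$.

\emph{Estimates.} We claim that
\begin{equation}\label{small}
v_r(\varphi(Y_0)-Y_0(0))\geq2,\qquad v_r(Y_\infty-Y_\infty(\infty))\geq2/5 .
\end{equation}
The coefficients of index $i$ of the four polynomials are as follows, a
fraction with zero numerator being zero:
\begin{align*}
\tilde P_i&=\frac{\binom di\binom{M'}i}{\binom{i-M}i},&
\tilde Q_i&=\frac{\binom{d-M}i\binom{M'-M}i}{\binom{i+M}i},\\
\hat P_i&=\frac{1+pM}{d+1}\,
\frac{\binom{d+1}{i+1}\binom{d-M}i}{\binom{i+1+pM}{i+1}},&
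\hat Q_i&=\frac1{M'}\,\frac{\binom{M'}{i+1}\binom{M'-M-1}i}{\binom{i-pM}i}.
\end{align*}
We will use the inequality $v\binom{i+y}{i}\leq\max_{1\leq b\leq i}v(y+b)$.

If $1\leq i<p^{v(M)}$, the denominators in the first line are units, and
\eqref{binom} gives $v(\tilde Z_i)\geq-\lfloor\log_pi\rfloor$. If
$i\geq p^{v(M)}$, then \eqref{star} shows that $\tilde P_i/M$ and
$\tilde Q_i/M$ have valuation at least $3-i(p-1)/2$. This gives the first
bound.

If $i+1<p^{v(M)+1}$, the denominators in the second line are units, and
\eqref{binom} gives
$v(c(\hat Q_i-\hat P_i))\geq-\lfloor\log_p(i+1)\rfloor$. Otherwise, apply
\eqref{star} to the integers within distance $(i+1)/p$ of $M$. It shows that
$c\hat P_i$ and $c\hat Q_i$ have valuation at least $1-(i+1)(p-1)/(2p)$. As
$p\geq5$, this gives the second bound.

\emph{The reduction.} Multiply the basis by $Y_\infty(\infty)^{-1}$. By
\eqref{Phi} and \eqref{small}, the matrix of $\varphi$ becomes
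$u^{-d}(1+E_1)\Psi(1+E_2)$, with $v_r(E_1)\geq2/5$ and $v_r(E_2)\geq2$. Here
$\Psi=\diag(1,u^{-1})\,\mathsf g$, where $\mathsf g\in\GL_2(\OO)$ and
$$\mathsf g\equiv\matr{\lambda^{-1}}0\nu{-\lambda}\matr{1+d}{-d}{-1}1\pmod p .$$

Let $G_\infty$ be the stabilizer of $p^\flat$, which is the absolute Galois
group of $\F_p((u))$. The \'etale $\varphi$-module with matrix $\overline\Psi$
defines a representation $\overline\varrho$ of $G_\infty$: there is an
invertible matrix $\overline X$ over $\Cf\otimes\OO/p$ with
$\varphi(\overline X)=\overline\Psi^{-1}\overline X$ and
$g(\overline X)=\overline X\,\overline\varrho(g)$. The first equation shows
that $\overline X$ is integral, and that each component of $\det\overline X$
has valuation $v^\flat(p^\flat)/(p-1)$.

Lift $\overline X$ to a matrix $X$ over $W(\OO_{\Cf})\otimes\OO$. As
$v_{pr}(u)/(p-1)\leq3/4<1$, the matrix $X$ is invertible over $B_{[r,pr]}$,
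with $v_r(X^{-1})\geq-3/20$ and $v_r(\varphi(X)^{-1})\geq-3/4$. Since
$\Psi^{-1}X\equiv\varphi(X)\bmod p$, we get
$$v_r\bigl(X^{-1}(1+E_1)\Psi(1+E_2)\varphi(X)-1\bigr)>0 .$$
Multiply the basis by $[(p^\flat)^{d/(p-1)}]X$ and apply Lemma \ref{glue}(2).
We obtain a basis of $V_{k,a_p}^*$ on which $G_\infty$ acts, modulo $p$, by a
twist of $\overline\varrho$. Semi-simple representations modulo $p$ are tame,
and $G_\infty$ surjects onto the tame quotient. So $\Vb_{k,a_p}$ is
absolutely irreducible if and only if $\overline\varrho$ is.

The vector $(z,1)$ spans a line stable under $\overline\Psi\varphi$ exactly
when
$$z(\mathsf g_{21}\varphi(z)+\mathsf g_{22})
=u(\mathsf g_{11}\varphi(z)+\mathsf g_{12})\quad\text{modulo }p.$$
If $\mathsf g_{22}$ is a unit, successive approximation gives a solution in
$u(\OO/p)[[u]]$. If it is not, then $\mathsf g_{12}$ and $\mathsf g_{21}$ are
units, so the line spanned by $(1,0)$ is not stable. A solution $z$ would
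have $u$-adic valuation $1/(p+1)$, which is impossible for any extension of
the coefficients. Finally $\mathsf g_{22}\equiv-(d\nu+\lambda)$, which by
\eqref{nu} is a unit if and only if $\epsilon$ is.
\end{proof}

\subsection{Proof of Theorem C}

The three parts use the same construction. Given $d$, a multiple $M_0$ of
$p$, and integers $1\leq a<b$, put
$$M_1=M_0+p^b,\qquad M_2=M_1+p^{a+b},\qquad k_i=2d+2+(p-1)M_i .$$
Choose $a_p$ with $a_p^2=p^{2d}\Gamma(M_1)$. It lies in an unramified
extension, and its slope is $d+v(R(M_1))$. In each case we check that this
slope is $s$, that \eqref{star} holds for $M_1$ and $M_2$, and that
\begin{equation}\label{ratio}
v(\Gamma(M_2)/\Gamma(M_1)-1)=v(M_1)=v(M_2).
\end{equation}
In weight $k_i$ for $i=1,2$, the root $\alpha$ of smaller valuation satisfies
$v(\alpha/a_p-1)=k_i-1-2s$, which will be larger than $v(M_1)$. Proposition
\ref{family} then shows that $\Vb_{k_1,a_p}$ is absolutely irreducible and
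that $\Vb_{k_2,a_p}$ is not.

To check \eqref{star} for $M\in\{M_1,M_2\}$, write $i=M-y$, where $y$ is a
non-zero multiple of $p^{v(M)}$. If $y=M_0$, then $v(i)=b$. If $y\neq M_0$,
then
\begin{equation}\label{vi}
v(i)\leq\log_p|y-M_0|+a+1 .
\end{equation}
Indeed $v(i)=v(y-M_0)$ if $|y-M_0|<p^b$, and $|i|\leq(p^a+2)|y-M_0|$
otherwise.

\subsubsection{First case}

Take $d=p^a+1$ and $M_0=0$. Then $R(M_1)$ is a unit and $k_1=k$. As
$|y|\geq p^b$, \eqref{star} follows from \eqref{vi}. When we pass from $M_1$
to $M_2$, the factor $p^a-M$ of $R$ changes by a relative amount of valuation
$b$, and all other factors of $\Gamma$ change by smaller amounts. This gives
\eqref{ratio}. Here $\sigma(k)=s$, $\Delta(k)=0$, $\ell=b$ and $L=a+1$. We
take $k'=k_2$ and $a_p'=(1+p^b)a_p$; for the latter, $\epsilon$ is a unit in
weight $k$.

\subsubsection{Second case}

Take $d=p^a+1$, $M_0=p^a$ and $b=s-d+a$. Then $k_0=k$ and $v(R(M_1))=b-a$. The
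factor $p^a-M$ is multiplied by $1+p^a$ when we pass from $M_1$ to $M_2$, and
\eqref{ratio} follows as before. For $y\neq M_0$, \eqref{star} follows from
\eqref{vi}. For $y=M_0$ it reads $b+a+3\leq(p-1)p^a/2$, which is the
hypothesis $s\leq k/2-2a-4$.

One of $k_1$ and $k_2$ gives a reduction different from $\Vb_{k,a_p}$, and we
take it as $k'$. Here $\ell=0$, $L=a+1$ and $\Delta(k)=s-p^a-3/(p+1)$, so
$v(k'-k)=b>\Delta(k)+\ell+L-2$. Multiplying $a_p$ by $1+p^{a+1}$ does not
affect the argument, so we can arrange that $\xi(a_p)\leq L$.

\subsubsection{Third case}

The implied constants below depend only on $p$, and $C_p$ is large compared
with them. The hypotheses give $s<k_0\leq(p+1)s+1$, so $\log_pk_0\leq L+2$.
Let $p^c$ be the least power of $p$ with $p^c\geq3L+11$. Write
$k_0=2d+2+(p-1)M_0$ with $p^c\mid M_0$, so that $p\nmid d(d+1)$. If $2s<k_0$,
take the largest such $M_0$ with $M_0<d$; then $d=k_0/(p+1)+O(L)$. If
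$2s>k_0$, take the smallest with $-pM_0\leq d$; then $d=pk_0/(p+1)+O(L)$. In
both cases $s$ lies between $d$ and $k_0/2$, and
$$|s-d|=\Delta(k_0)+O(L),\qquad\tfrac{p-1}{2}|M_0|=|s-d|+|k_0/2-s|+O(1).$$

Let $a=v(M_0)$. Exactly one linear factor of $R$ vanishes at $M_0$. It is in
the numerator if $2s<k_0$, and in the denominator otherwise. At $M_0$, the
factors of the numerator are $d$ consecutive integers of size $O(k_0)$, and
so are those of the denominator. In each case the product of the non-zero
ones has valuation $v(d!)+O(L)$. So for $b\geq L+5$ we have
$v(R(M_1))=\pm b+c_0$, where the sign is that of $k_0-2s$ and $c_0=O(L)$ does
not depend on $b$. We can therefore choose $b=\Delta(k_0)+O(L)$ such that the
slope is $s$.

From $M_1$ to $M_2$, the distinguished factor is multiplied by $1+p^a$, and
the other factors of $\Gamma$ by elements of $1+p^{a+1}\Z_p$. This gives
\eqref{ratio}. For $y=M_0$, \eqref{star} holds because $|k_0-2s|\geq C_pL$.
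For $y\neq M_0$, \eqref{vi} gives
$v(i)+a+3\leq\log_p|y|+3L+11\leq2|y|$. Since $v(k_1-k_0)=v(k_2-k_0)=b$, the
proof is complete. \qed

\end{document}
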